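# A short proof of Lebedev's theorem on changes of variable and $W_2^{1/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebedev proved that if $\limsup_{\delta\to0}\omega(\delta)/\sqrt\delta=\infty$, then some complex-valued $f\in\mathrm{Lip}_\omega(\mathbb T)$ cannot be brought into the Sobolev space $W_2^{1/2}$ by any homeomorphism of the circle. We give a one-page proof that uses only Parseval's identity and elementary inequalities. The same argument settles the case $\mathrm{Lip}_{1/2}$, which Lebedev left open, and leads to the exact condition on $\omega$.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. For a continuous function $g:\mathbb T\to\mathbb C$ write
$$
\langle g\rangle=\frac1{2\pi}\int_0^{2\pi}g(x)\,dx,\qquad
\|g\|^2=\sum_{m\in\mathbb Z}|m|\,|\widehat g(m)|^2\in[0,\infty].
$$
Then $g\in W_2^{1/2}$ means $\|g\|<\infty$. A *modulus of continuity* is a continuous, nondecreasing, subadditive function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. The class $\mathrm{Lip}_\omega$ consists of the functions $f:\mathbb T\to\mathbb C$ with
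$$
\sup_{|s-t|\le\delta}|f(s)-f(t)|=O(\omega(\delta)),\qquad\delta\to+0.
$$
For $\omega(\delta)=\delta^\alpha$ we write $\mathrm{Lip}_\alpha$.

### Previous results

For every continuous *real-valued* $f$ there is a homeomorphism $h$ of $\mathbb T$ with $f\circ h\in W_2^{1/2}$. This refinement of the Bohr–Pál theorem follows from work of Sahakian [8], and also from Jurkat and Waterman [2]. Lebedev [4] showed that it fails for complex-valued functions, and later proved the following.

**Theorem 1 (Lebedev [5]).** *Suppose that $\limsup_{\delta\to+0}\omega(\delta)/\sqrt\delta=\infty$. Then there is $f\in\mathrm{Lip}_\omega$ such that $f\circ h\notin W_2^{1/2}$ for every homeomorphism $h$ of $\mathbb T$. In particular, $\mathrm{Lip}_\alpha$ contains such a function for every $\alpha<1/2$.*

The proof in [5] is the only earlier one I know. The case $\alpha=1/2$ was left open there. In [6] Lebedev showed that no single homeomorphism brings *all* of $\mathrm{Lip}_{1/2}$ into $W_2^{1/2}$. He again posed the question for one complex-valued function, or equivalently for a pair of real-valued ones [6, §5, Problem 1].

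### What is new

The main contribution is a simpler proof of Theorem 1, given in full in Section 2.

The proof in [5] builds two functions from triangular bumps and truncates one of them to obtain functions of bounded variation. It then bounds the resulting Stieltjes integrals from below. The upper bound needs a bilinear inequality, proved with Fejér means, and the double-integral description of $W_2^{1/2}$, which controls the truncations.

None of these steps is needed here. We take a lacunary series $f$, put $g=f\circ h$, and expand the right side of the trivial inequality
$$
\theta\|g\|^2\ge\sum_m|\widehat g(m)|^2\sin m\theta\qquad(\theta>0).
$$

The argument also gives two results that are, to my knowledge, new. Neither is used in the proof of Theorem 1.

**Theorem 2.** *The function $f(t)=\sum_{k\ge1}5^{-k}e^{i25^kt}$ belongs to $\mathrm{Lip}_{1/2}$, and $f\circ h\notin W_2^{1/2}$ for every homeomorphism $h$ of $\mathbb T$.*

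**Theorem 3.** *The conclusion of Theorem 1 holds for a modulus of continuity $\omega$ if and only if $\int_0^1\omega(\delta)^2\delta^{-2}\,d\delta=\infty$.*

### Credit for ideas

The underlying obstruction, as in [4, 5, 6], is that $\|g\|^2$ controls the signed area enclosed by the curve $g$. The sums $\sum|\widehat g(m)|^2\sin m\theta$ were used by Kahane to compute winding numbers; see [3] and the account in [1]. The first formula in (2) below is the identity behind that method. A lacunary series of Hölder exponent $1/2$ appears in [5, 6]. In [6] it is shown that its translates cannot all be brought into $W_2^{1/2}$ simultaneously.

## 2. Proof of Theorem 1

**Proposition.** *Let $a_k>0$ and positive integers $n_k$, $k\ge1$, satisfy*
$$
a_{k+1}\le a_k/4,\qquad n_ka_k^2\le1,\qquad\sum_k n_ka_k^2=\infty. \tag{1}
$$
*Put $f(t)=\sum_k a_ke^{in_kt}$. Then $\|f\circ h\|=\infty$ for every homeomorphism $h$ of $\mathbb T$.*

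*Proof.* Replacing $h(x)$ by $h(-x)$ does not change $\|f\circ h\|$. We may therefore regard $h$ as a continuous, strictly increasing function on $\mathbb R$ such that $h(x)-x$ is $2\pi$-periodic. For $\theta>0$ the periodic function $\Delta(x)=h(x+\theta)-h(x)$ is positive, and $\langle\Delta\rangle=\theta$. Fix $N\ge1$. By uniform continuity, we can choose $\theta$ so small that $n_k\Delta\le1$ everywhere for all $k\le N$.

For continuous $p,q$ consider the Hermitian form
$$
B(p,q)=\sum_m\widehat p(m)\overline{\widehat q(m)}\,\sin m\theta
=\Big\langle\frac{p(x+\theta)-p(x-\theta)}{2i}\,\overline{q(x)}\Big\rangle .
$$
The second equality is Parseval's identity. Put $e_k=e^{in_kh}$, so that
$$
e_k(x+\theta)-e_k(x-\theta)=e_k(x)\big(e^{in_k\Delta(x)}-e^{-in_k\Delta(x-\theta)}\big).
$$
Since the mean is translation invariant, for all $k,l$ we have
$$
B(e_k,e_k)=\langle\sin n_k\Delta\rangle,\qquad
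|B(e_k,e_l)|\le\langle|e^{in_k\Delta}-1|\rangle\le\langle\min(n_k\Delta,2)\rangle. \tag{2}
$$
The series $g=f\circ h=\sum a_ke_k$ converges absolutely and uniformly, and $\sum_{l>k}a_l\le a_k/3$. Hence
$$
\begin{aligned}
\theta\|g\|^2\ge B(g,g)
&\ge\sum_k a_k^2B(e_k,e_k)-2\sum_{k<l}a_ka_l|B(e_k,e_l)|\\
&\ge\Big\langle\sum_k a_k^2\,\varphi(n_k\Delta)\Big\rangle,
\end{aligned}\tag{3}
$$
where $\varphi(s)=\sin s-\frac23\min(s,2)$. Clearly $\varphi\ge-\frac73$. For $0\le s\le1$ we have $\sin s\ge s-s^3/6\ge\frac56s$, and so $\varphi(s)\ge s/6$.

Fix $x$, and let $j$ be the first index with $n_j\Delta(x)>1$. It exists because (1) forces $(n_k)$ to be unbounded, and $j>N$ by the choice of $\theta$. By (1),
$$
\frac73\sum_{k\ge j}a_k^2\le\frac73\cdot\frac{16}{15}\,a_j^2\le\frac3{n_j}<3\Delta(x).
$$
Splitting the sum at $j$ therefore gives
$$
\sum_k a_k^2\,\varphi(n_k\Delta(x))\ge\Delta(x)\Big(\frac16\sum_{k\le N}n_ka_k^2-3\Big).
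$$
Insert this in (3) and use $\langle\Delta\rangle=\theta$ to get
$$
\|g\|^2\ge\frac16\sum_{k\le N}n_ka_k^2-3 .
$$
Now let $N\to\infty$. ∎

*Proof of Theorem 1.* If $\frac1{n+1}<\delta\le\frac1n$, then $\omega(\delta)/\sqrt\delta\le\sqrt{2n}\,\omega(1/n)$. So the sequence $\sqrt n\,\omega(1/n)$ is unbounded. Choose positive integers $n_k$ with
$$
n_{k+1}\ge16n_k,\qquad a_k:=n_k^{-1/2}\le2^{-k}\omega(1/n_k).
$$
Then (1) holds, and it remains to check that $f(t)=\sum a_ke^{in_kt}$ lies in $\mathrm{Lip}_\omega$.

For all $n\ge1$ and $\delta>0$,
$$
\omega(1/n)\min(n\delta,2)\le2\omega(\delta).
$$
For $n\delta\ge1$ this follows from monotonicity. For $n\delta<1$ it follows from subadditivity, since $\omega(1/n)\le\lceil 1/(n\delta)\rceil\,\omega(\delta)\le2\omega(\delta)/(n\delta)$. Consequently
$$
|f(t+\delta)-f(t)|\le\sum_k a_k\min(n_k\delta,2)\le\sum_k2^{-k}\cdot2\omega(\delta)=2\omega(\delta).\qquad∎
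$$

## 3. The exponent $1/2$

*Proof of Theorem 2.* The numbers $a_k=5^{-k}$ and $n_k=25^k$ satisfy (1), so the Proposition applies. If $25^{-j-1}<\delta\le25^{-j}$ with $j\ge0$, then
$$
|f(t+\delta)-f(t)|\le\delta\sum_{k\le j}5^k+2\sum_{k>j}5^{-k}\le\tfrac74\,5^{-j}\le9\sqrt\delta .\qquad∎
$$

Thus no homeomorphism brings both of the $\mathrm{Lip}_{1/2}$ functions $\operatorname{Re}f$ and $\operatorname{Im}f$ into $W_2^{1/2}$. This answers Problem 1 of [6, §5] in the negative.

Problem 2 there asks the same question for a real-valued function and one of its translates. Since $25^k\equiv1\pmod4$, we have $\operatorname{Re}f(t)=\operatorname{Im}f(t+\pi/2)$. So for translation by $\pi/2$ the answer is again negative, even in $\mathrm{Lip}_{1/2}$.

## 4. The exact condition on $\omega$

*Proof of Theorem 3.* If the integral converges, then $\mathrm{Lip}_\omega\subset W_2^{1/2}$, as is well known, so the conclusion of Theorem 1 fails already for $h=\mathrm{id}$. Indeed, put $c=\int_0^1|e^{is}-1|^2s^{-2}\,ds>0$. For $f\in\mathrm{Lip}_\omega$, Parseval's identity gives
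$$
c\|f\|^2\le\sum_m|\widehat f(m)|^2\int_0^1\frac{|e^{im\delta}-1|^2}{\delta^2}\,d\delta
=\int_0^1\frac{\langle|f(\cdot+\delta)-f|^2\rangle}{\delta^2}\,d\delta<\infty .
$$

Now suppose the integral diverges. Then $\omega(\delta)>0$ for $\delta>0$, and $\sum_m2^m\omega(2^{-m})^2=\infty$ by monotonicity. For $m\ge0$ put
$$
w_m=\min\big(\omega(2^{-m}),\,2^{-m/2}\big),\qquad v_m=2^mw_m .
$$
The sequence $w_m$ is nonincreasing and summable. The sequence $v_m$ is nondecreasing, because $\omega(2\delta)\le2\omega(\delta)$. Moreover
$$
v_mw_m=\min\big(2^m\omega(2^{-m})^2,\,1\big),
$$
so $v_mw_m\le1$ and $\sum v_mw_m=\infty$. In particular, $v_m\to\infty$.

We thin out the scales by a standard device, usually attributed to Oskolkov [7]. Let $m_1=0$, and let $m_{k+1}$ be the least $m>m_k$ such that
$$
w_m\le w_{m_k}/4\qquad\text{and}\qquad v_m\ge2v_{m_k}. \tag{4}
$$
Put $n_k=2^{m_k}$, $a_k=w_{m_k}$ and $f(t)=\sum a_ke^{in_kt}$. Note that $n_ka_k=v_{m_k}$. The first two conditions in (1) hold by construction.

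To check the third, consider the block $I_k=\{m:m_k\le m<m_{k+1}\}$. At least one of the inequalities (4) fails at $m=m_{k+1}-1$.

* If the first fails, then $a_{k+1}\ge\frac12w_{m_{k+1}-1}>a_k/8$. Hence
$$
\sum_{m\in I_k}v_mw_m=\sum_{m\in I_k}2^mw_m^2\le n_{k+1}a_k^2\le64\,n_{k+1}a_{k+1}^2 .
$$
* If the second fails, then $v_m<2n_ka_k$ for all $m\in I_k$. Hence
$$
\sum_{m\in I_k}v_mw_m=\sum_{m\in I_k}2^{-m}v_m^2\le8\,n_ka_k^2 .
$$

Summing over $k$ gives $\sum n_ka_k^2=\infty$. By the Proposition, $f\circ h\notin W_2^{1/2}$ for every homeomorphism $h$.

Finally, let $2^{-m-1}<\delta\le2^{-m}$ with $m\in I_k$. By (4) and the monotonicity of $v$ and $w$,
$$
\begin{aligned}
|f(t+\delta)-f(t)|&\le\delta\sum_{j\le k}v_{m_j}+2\sum_{j>k}w_{m_j}\\
&\le2^{-m}\cdot2v_m+\tfrac83w_m\le5w_m\le10\,\omega(\delta).
\end{aligned}
$$
Thus $f\in\mathrm{Lip}_\omega$. ∎
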